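\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{enumitem}
\setlist{topsep=.2em,parsep=0em,itemsep=.1em}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand\CC{\mathbb C}
\newcommand\DD{\mathbb D}
\newcommand\QQ{\mathbb Q}
\newcommand\RR{\mathbb R}
\newcommand\ZZ{\mathbb Z}
\newcommand\cC{\mathcal C}
\newcommand\cI{\mathcal I}
\newcommand\cL{\mathcal L}
\newcommand\cO{\mathcal O}
\newcommand\cW{\mathcal W}
\newcommand\cZ{\mathcal Z}
\newcommand\sF{\mathrm{sF}}
\newcommand\Cpx{\mathrm{Cpx}}
\newcommand\rig{\mathrm{rig}}
\newcommand\abs[1]{\lvert#1\rvert}
\DeclareMathOperator*{\colim}{colim}

\begin{document}

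\title{Free generation by local curves\\without generic transversality}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Pardon proved that the Grothendieck group of semi-Fano 1-cycles in complex threefolds vanishes in negative virtual dimension and is a polynomial ring on local curves in virtual dimension zero.
We give a shorter proof of the full theorem, over both $\ZZ$ and $\QQ$.
Generic transversality is replaced by the surjectivity of one Kodaira--Spencer map, which we achieve using finitely many explicit parameters.
Poincar\'e duality away from complex codimension one then gives generation and freeness together.
The proof uses no Sard--Smale theorem, no bi-algebra structure, and no virtual fundamental classes.
\end{abstract}

\section{Introduction}

Curves in a complex threefold can be counted as images of maps or as supports of sheaves, and the two counts are expected to determine each other.
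Pardon \cite{pardon} proved this for threefolds with nef anti-canonical bundle and primary insertions.
He did so by organizing all curve counting problems into one group and showing that the relevant part of this group is generated by \emph{local curves}, the total spaces of rank two bundles over compact Riemann surfaces.
We give a simpler computation of this group.

\subsection{Free generation by local curves}

The Grothendieck group $H^*_c(\cZ_\sF/\Cpx_3)$ is assembled from compactly supported cohomology classes on spaces of semi-Fano 1-cycles in families of threefolds.
A class of degree $i$ on cycles of Chern number $k$ has \emph{virtual dimension} $2k-i$.
Sections \ref{grothsec} and \ref{localsec} recall the definitions of the group and of the elements in the following statement.
Call a triple of integers $(g,m,k)$ \emph{admissible} when $g\geq0$, $m\geq1$, $k\geq0$, and $(m-1)k=0$.

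\begin{theorem}[{Pardon \cite[Theorem 1.2]{pardon}}]\label{main}
The group $H^*_c(\cZ_\sF/\Cpx_3)$ vanishes in negative virtual dimension.
Its part of virtual dimension zero is the polynomial ring over $\ZZ$ on any choice of geometric local curve elements $y_{g,m,k}$, one for each admissible triple.
After tensoring with $\QQ$, it is the polynomial ring on the equivariant local curve elements $x_{g,m,k}$ indexed by the same triples.
\end{theorem}

Pardon's case of the conjecture of Maulik--Nekrasov--Okounkov--Pandharipande \cite{mnop} follows from this theorem and the local calculations of \cite{bp,op}, as explained in \cite[\S1.4]{pardon}.
We have nothing to add to that deduction.

\subsection{Flexibility and rigidity}

Let $X\to P$ be a family of threefolds over a complex manifold.
We call a cycle $z$ in a fiber $X_p$ \emph{flexible} when the Kodaira--Spencer map from $T_pP$ to $H^1(z^{(n)},TX_p)$ is surjective, where $z^{(n)}$ is an infinitesimal neighborhood of $z$ of a specified order.
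Since $H^1$ is right exact on curves, this one condition removes the obstructions for every curve supported on $z$ that we shall meet, however singular or non-reduced.
The proof consists of three observations about it.
\begin{enumerate}
\item Flexibility can be achieved on a whole neighborhood of a compact set of cycles, by regluing along finitely many Laurent monomial vector fields (Proposition \ref{thickening}).
The passage from a cycle to its neighbors is Nakayama's lemma, so nothing has to be chosen generically.
\item A space of flexible semi-Fano cycles has at most the expected dimension, and outside complex codimension one its cycles have smooth support (Lemma \ref{dimension}).
\item If the multiple components of a smooth flexible cycle can break up in \emph{some} deformation of the threefold, then they already break up over $P$ (Lemma \ref{rigidity}).
\end{enumerate}
The first two give vanishing and generation.
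The third shows that multiple components break up only in real codimension two, even in real families.
There is therefore no wall crossing, and freeness follows.
We also obtain integral generators which are canonical up to sign (Corollary \ref{canonical}).

\subsection{Relation to earlier work}

The reduction to local curves goes back to Ionel--Parker \cite{ionelparker} in the almost complex setting.
From \cite{pardon} we take the definitions and the following ideas: regluing along disjoint controlling divisors, the graph trick, the semi-Fano dimension count, filtration by multiplicity, deformation to the normal cone, and the computation of the leading term of $x_{g,m,k}$.
We prove each in the form we need.

In \cite{pardon}, generation rests on Sard--Smale transversality over simplicial complexes and on a comparison with an auxiliary group of interior semi-regular cycles.
Freeness is proved separately, using a coproduct, division operators, and Gromov--Witten classes for analytic families.
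None of these is needed here.
Pardon suggests in \cite[Remark 6.14]{pardon} that freeness should follow from a codimension two statement, and Lemma \ref{rigidity} supplies one.

Karpov--Thimm \cite{karpovthimm} give a more algebro-geometric account of generic transversality, developed partly with Bryan, in order to find generators for Calabi--Yau fourfolds.
They too reglue by finite-dimensional spaces of vector fields, and they retain the group of interior semi-regular cycles.
Keeping the perturbation parameters as extra variables, as we do, is familiar from Kuranishi charts \cite{fukayaono}.
Our construction of disjoint divisors follows the construction of disjoint cross-sections to a flow by Bowen--Walters \cite{bowenwalters}.

\section{Background}

A \emph{family} is a separated submersion $X\to S$ of relative dimension three over a reduced complex space.
It need not be proper or surjective.
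Its vertical tangent bundle is denoted $T$.
All spaces are second countable, which is harmless since all our cohomology has compact support.
The open unit disk is $\DD$.

\subsection{Spaces of 1-cycles}

A point of the Barlet space $\cZ(X/S)$ is a point $s\in S$ together with a finite sum $z=\sum_im_iC_i$, where the $C_i\subseteq X_s$ are distinct compact irreducible curves and $m_i\geq1$.
Write $\abs z$ for the support, $I_z$ for its ideal in $X_s$, and $z^{(n)}\subseteq X_s$ for the subspace defined by $I_z^n$.
We call $z$ \emph{smooth} when $\abs z$ is smooth.

The \emph{type} of $z$ is the multi-set of triples $(g_i,m_i,k_i)$, where $g_i$ is the geometric genus of $C_i$ and $k_i=\langle c_1(T),C_i\rangle$.
A type is \emph{admissible} when each of its triples is.
The cycle $z$ is \emph{semi-Fano} when all $k_i\geq0$.
Its \emph{Chern number} is $\sum_im_ik_i$, and its \emph{weight} is
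\begin{equation}
w(z)=\sum_im_i^2.
\end{equation}

The space $\cZ(X/S)$ is a reduced complex space with the following standard properties \cite{barlet,barletmagnusson}.
\begin{enumerate}[label=(C\arabic*)]
\item\label{compact}
Addition, support, and Chern number are continuous.
If $z_n\to z$, then the sum of the multiplicities of $z_n$ is bounded, and any sequence of nonzero subcycles of the $z_n$ subconverges to a nonzero subcycle of $z$.
In particular, the semi-Fano locus $\cZ_\sF$ is open.
\item\label{sheets}
Take coordinates $(t,v_1,v_2)$ near a smooth point of $\abs z$ in which $z=m\{v=0\}$.
There, a nearby cycle $z'$ is the graph of an $m$-valued function $v^{(1)}(z',t),\ldots,v^{(m)}(z',t)$ whose symmetric functions are holomorphic in $(z',t)$.
\item\label{flat}
The fundamental cycles of a proper flat family of curves over a reduced base, and their direct images under a holomorphic family of maps, vary holomorphically.
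Conversely, a holomorphic family of cycles over a small disk has the form $z_s=\sum_j\mu_j[\cC_{j,s}]$, where the $\cC_j$ are the components of the reduced union $\cC$ of the supports.
Both $\cC$ and the $\cC_j$ are proper and flat over the disk.
\end{enumerate}

\begin{lemma}[Weight]\label{weight}
The weight is upper semi-continuous.
Near a smooth cycle $z=\sum_im_iC_i$, the cycles of weight $w(z)$ form an analytic subset.
The map $\bigsqcup_iC_i'\mapsto\sum_im_iC_i'$ is a homeomorphism onto this subset from a neighborhood of $\abs z$ in the relative Douady space.
\end{lemma}

\begin{proof}
Let $z_n\to z$.
By \ref{compact}, we may pass to a subsequence with $z_n=\sum_jm_j'C_{n,j}$ and $C_{n,j}\to\sum_ia_{ij}C_i\neq0$.
Then $m_i=\sum_ja_{ij}m_j'$, so $\sum_im_i^2\geq\sum_j(m_j')^2$, with equality only when $(a_{ij})$ is a permutation matrix.

Thus the nearby cycles of the same weight are the $\sum_im_iC_i'$ with $C_i'$ close to $C_i$.
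If $z$ is smooth, then by \ref{sheets} the $C_i'$ are locally graphs, and they are close to $C_i$ in the Douady space.
The map in the statement is holomorphic on the reduced Douady space and injective.
It is therefore finite as a germ, so its image is analytic.
\end{proof}

\begin{lemma}[Bounded thickness]\label{thickness}
Let $A\to\cZ(X/S)$ be holomorphic with $A$ reduced, and let $\cC\subseteq X\times_SA$ be the reduced union of the supports.
If $a\in A$ maps to $z$, then the fiber $\cC_a$, with its possibly non-reduced structure, is contained in $z^{(2w(z))}$ outside a finite set.
\end{lemma}

\begin{proof}
In the coordinates of \ref{sheets}, the holomorphic function $\prod_l(v_i-v_i^{(l)})$ vanishes on $\cC$ and restricts to $v_i^m$ over $a$.
Now $(v_1^m,v_2^m)\supseteq I_z^{2m}$ and $m\leq w(z)$.
\end{proof}

\subsection{Deformations of curves}

Let $P$ be a complex manifold.
We write $\kappa$ for the Kodaira--Spencer map $T_pP\to H^1(X_p,T)$ of a family over $P$, and also for its composition with restriction to a curve.
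For a family over $S\times P$, we use only the directions along $P$.
We recall a standard fact (compare \cite[\S I.2]{kollar}).

\begin{lemma}[Unobstructedness]\label{deform}
\leavevmode
\begin{enumerate}[label=(\alph*)]
\item Let $X\to P$ be a family, and let $\cC\to A$ be a proper flat family of curves, not necessarily reduced.
The triples $(a,p,f:\cC_a\to X_p)$ form a complex space.
Where $\kappa:T_pP\to H^1(f^*T)$ is surjective, this space is submersive over $A$ of relative dimension $\dim P+\chi(f^*T)$.
\item Let $X\to S\times P$ be a family, and let $C$ be a smooth compact curve in a fiber, with normal bundle $N_C$.
If $\kappa:T_pP\to H^1(N_C)$ is surjective, then at $C$ the relative Douady space is submersive over $S$ of relative dimension $\dim P+\langle c_1(T),C\rangle$.
Its relative tangent space maps onto $\ker\kappa$.
\end{enumerate}
\end{lemma}

\begin{proof}
Both spaces are open in relative Douady spaces \cite{douady,pourcin}, which are second countable \cite{fujiki}.
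We check the infinitesimal lifting criterion for an extension of Artin rings with kernel $\CC$.
Lift the point of $P$ arbitrarily.
Since $X$ is submersive over its base, $f$ (respectively $C$) lifts locally, and the local lifts form a torsor under $f^*T$ (respectively $N_C$).
Changing the lift in $P$ by $u\in T_pP$ changes the class of this torsor by $\pm\kappa(u)$, so we can make it vanish.
The same description exhibits the relative tangent space as an extension of $\ker\kappa$ by $H^0$.
Finally, $\chi(N_C)=\langle c_1(T),C\rangle$ by Riemann--Roch.
\end{proof}

\subsection{Bivariant theories}

For a map $\pi:W\to B$ from a locally compact space to a polyhedron, set $H^*_c(W/B)=H^*_c(W,\pi^*\omega_B)$, where $\omega_B$ is the dualizing complex.
We use the following formal properties \cite[Chapters II--III]{ks}.
\begin{enumerate}[label=(B\arabic*)]
\item\label{les}
The group $H^*_c(W/B)$ is the direct limit of the $H^*_c(U/B)$ over relatively compact open sets $U\subseteq W$.
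An open set and its complement give a long exact sequence.
\item\label{push}
A closed subpolyhedron $B_0\subseteq B$ gives a pushforward $H^*_c(W|_{B_0}/B_0)\to H^*_c(W/B)$, compatible with these sequences.
\item\label{shift}
For an open cube $0\in P\subseteq\RR^n$, we have $H^i_c(W/B\times P)=H^{i+n}_c(W/B)$.
Pushforward from $B\times0$ is multiplication by the Thom class of $0\in P$.
\item\label{vanish}
If the fibers of $\pi$ have topological dimension $\leq d$, then $H^i_c(W/B)=0$ for $i>d$.
Indeed, $\omega_B$ is an iterated extension of the sheaves $\ZZ_\sigma[\dim\sigma]$ for closed simplices $\sigma$, and the Leray spectral sequence applies over each $\sigma$.
\item\label{duality}
If $\pi$ is a topological submersion with oriented $d$-dimensional fibers, then $\pi^*\omega_B=\omega_W[-d]$.
Thus $H^i_c(W/B)=H_{d-i}(W)$, compatibly with open embeddings and with \ref{push}.
\item\label{convex}
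Let $J$ be a closed cube, and let $V\subseteq W\times J$ be open with non-empty convex fibers $V_x$ over $W$.
Then the maps
\[H^*_c(W/B)\to H^*_c(W\times J/B\times J)\leftarrow H^*_c(V/B\times J)\]
are isomorphisms, and the first does not depend on the point of $J$ used to define it.
Indeed, integration over the fibers gives inverses, because $H^*_c(V_x,\omega_J)=H_{-*}(V_x)=\ZZ$.
\end{enumerate}

\section{Grothendieck group of 1-cycles}\label{grothsec}

We recall the definition from \cite[\S3]{pardon} and then enlarge the class of bases slightly, so that triangulations need not be mentioned again.

\subsection{Main definition}

A finite simplicial complex $B$ sits in the real vector space spanned by its vertices.
Its \emph{complexification} $B_\CC$ is the union of the complex affine spans of its simplices.
A family over $B$ means a family $X\to B_\CC$, and $\cZ(X/B)$ denotes the part of $\cZ(X/B_\CC)$ lying over $B$.
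A \emph{morphism} from $X'/B'$ to $X/B$ is a simplicial injection $B'\to B$ together with an open embedding of $X'$ into the pullback of $X$.

\begin{definition}[Grothendieck group]
We set
\[H^*_c(\cZ_\sF/\Cpx_3)=\colim_{X/B}H^*_c(\cZ_\sF(X/B)/B).\]
\end{definition}

This colimit is directed once homotopic morphisms are identified: two families map to their disjoint union, and two parallel morphisms become homotopic after a cylinder is attached.
In particular it is exact, and a class which vanishes in it vanishes in some family.

Fix a Chern number $k$, and let $Z\subseteq\cZ_\sF$ be the open and closed locus of cycles of Chern number $k$.
The subscripts ${\leq}w$ and ${=}w$ impose conditions on the weight.
Write $G^*$, $G^*_{\leq w}$, and $G^*_{=w}$ for the colimits formed from $Z$, $Z_{\leq w}$, and $Z_{=w}$.
The symbols $Z_\alpha$ and $G^*_\alpha$ stand for any one of these three.
Virtual dimension zero means degree $2k$.
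By Lemma \ref{weight} and \ref{les}, we have $G^*=\colim_wG^*_{\leq w}$ and exact sequences
\begin{equation}\label{weightles}
\cdots\to G^i_{\leq w-1}\to G^i_{\leq w}\to G^i_{=w}\to G^{i+1}_{\leq w-1}\to\cdots.
\end{equation}

\subsection{Polyhedral bases}

From now on, a \emph{base} is a compact polyhedron $B$ inside a finite union $S\subseteq\CC^n$ of complex affine subspaces, and a family over $B$ is a family $X\to S$.
A morphism is a complex affine map $S'\to S$ which embeds $B'$ into $B$, together with an open embedding of $X'$ into the pullback of $X$.

\begin{lemma}\label{bases}
Such families have canonical maps $H^*_c(Z_\alpha(X/B)/B)\to G^*_\alpha$, compatible with morphisms.
\end{lemma}

\begin{proof}
A linear triangulation $\Sigma$ of $B$ gives an affine map $\Sigma_\CC\to S$, and we pull $X$ back along it.
Any two linear triangulations have a common subdivision.
A triangulation and a subdivision of it are the ends of a triangulation of $B\times[0,1]\subseteq S\times\CC$, obtained by coning off the prisms in order of dimension.
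By \ref{convex}, the resulting map to $G^*_\alpha$ is therefore independent of $\Sigma$.
Every morphism is simplicial for suitable triangulations.
\end{proof}

The product on $H^*_c(\cZ_\sF/\Cpx_3)$ is the K\"unneth product for the family $(X\times S')\sqcup(S\times X')$ over $B\times B'$, whose cycle space is $\cZ(X/B)\times\cZ(X'/B')$.
The unit is the zero cycle over a point.

\section{Local curves}\label{localsec}

In this section we define the two kinds of generators.
We check that both restrict to the class of a point on their stratum of highest weight.

\subsection{Geometric local curve elements}

Let $z\in Z(X/B)$ be smooth, of admissible type and weight $w$, and lying over an interior point $b$ of a convex polytope $\sigma\subseteq B$.
Call $z$ \emph{transverse over $\sigma$} when the real linear map $\kappa:T_b\sigma\to H^1(N_{\abs z})$ is surjective.
Apply Lemma \ref{deform}(b) over a complex affine subspace of $S$ containing $\sigma$.
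It shows that near $\abs z$ the Douady space is a manifold whose projection is transverse to $\sigma$.
Admissibility gives $\sum_ik_i=k$, so by Lemma \ref{weight} the space $Z_{=w}(X/\sigma)$ is a manifold of dimension $2k+\dim\sigma$ near $z$.

\begin{definition}[Point classes and geometric local curve elements]\label{geometric}
Let $z$ be transverse over $\sigma$, and let $M$ be a small ball around $z$ in $Z_{=w}(X/\sigma)$.
A generator of $H^{2k}_c(M/\sigma)=\ZZ$ pushes forward to the \emph{point class}
\[[z]\in H^{2k}_c(Z_{=w}(X/B)/B),\]
defined up to sign.
Suppose in addition that $M$ is open in $Z(X/\sigma)$.
Then the same generator defines a class in $G^{2k}_{\leq w}$ lifting $[z]$, whose image in $G^{2k}$ is called a \emph{geometric local curve element}.
The symbol $y_{g,m,k}$ denotes any such element of type $\{(g,m,k)\}$.
\end{definition}

\begin{lemma}[Connectedness]\label{connected}
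Let $z_0$ and $z_1$ be smooth cycles of the same type in families $X_0/B_0$ and $X_1/B_1$.
These families map to a common family in which $z_0$ and $z_1$ are joined by a path of smooth cycles of that type.
\end{lemma}

\begin{proof}
We join the two fibers by a chain of families over $[0,1]\subseteq\CC$, each containing a family of smooth compact curves.
Deformation to the normal cone joins each fiber to the normal bundle of $\abs{z_i}$, so we may treat one local curve $E\to C$ at a time.
Fix $x\in C$.
For every large $n$, the bundle $E(nx)$ has a nowhere vanishing section, so $E$ is an extension of a line bundle by $\cO(-nx)$.
Scale the extension class to zero, move the line bundle to $\cO(n'x)$ in the Picard variety, and move $(C,x)$ in the connected moduli space of pointed curves.
This joins any two local curves with the same genus and Chern number.

Now glue the chain together.
The wedge $(S\times s')\cup(s\times S')$ of two unions of affine subspaces is again such a union.
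Families whose fibers over $s$ and $s'$ are identified glue to a family over the wedge, using product charts which agree on that fiber.
\end{proof}

\subsection{Equivariant local curve elements}

Let $(g,m,k)$ be admissible, and let $E\to C$ be a local curve of genus $g$ whose zero section has Chern number $k$.
Scaling the fibers gives an action of $\CC^\times$ on the space $\cZ(E,m)$ of cycles of degree $m$ over $C$, all of which are semi-Fano.
For a $\CC^\times$-space $Y$, write $Y_N=(Y\times(\CC^{N+1}\setminus0))/\CC^\times\to\CC P^N$.
Let $\cL$ be the line bundle obtained in this way from the representation of weight one.

\begin{definition}[{Equivariant local curve elements \cite[\S4.3]{pardon}}]
Choose homogeneous holomorphic functions $f_1,\ldots,f_n$ on $\cZ(E,m)$, of degrees $r_i>0$, whose common zero set is compact, with $N=n-mk\geq0$.
Each $f_i$ is a section of $\cL^{r_i}$ over $\cZ(E,m)_N$.
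The class
\begin{equation}\label{xformula}
\prod_{i=1}^nr_i^{-1}f_i^*\mathrm{Thom}(\cL^{r_i})\in H^{2n}_c(\cZ(E,m)_N;\QQ)=H^{2mk}_c(\cZ(E,m)_N/\CC P^N;\QQ)
\end{equation}
defines $x_{g,m,k}$, by pulling the family $E_N$ back to a real analytic triangulation of $\CC P^N$.
\end{definition}

In \cite{pardon}, the bundle $E$ is specified only up to deformation.
As is done there, we take $H^1(C,E)=0$; a sum of general line bundles of degrees $g-1$ and $g-1+k$ has this property.
The remaining choices are arbitrary.

\begin{lemma}[Leading term]\label{leading}
The class \eqref{xformula} defines an element of $G^{2k}_{\leq m^2}\otimes\QQ$ whose image in $G^{2k}_{=m^2}\otimes\QQ$ is a point class of type $\{(g,m,k)\}$.
\end{lemma}

\begin{proof}
Note that $mk=k$.
Every compact curve in $E$ has positive degree over $C$.
So cycles of degree $m$ have weight $\leq m^2$, with equality exactly for the $m$-fold multiples of sections.
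These form $H^0(C,E)=\CC^k$, and the corresponding stratum of $\cZ(E,m)_N$ is the total space of $\cL^{\oplus k}$.

The common zero set of the $f_i$ in $\CC^k$ is compact and invariant, hence is the origin.
The restriction of \eqref{xformula} is thus $\mathrm{Thom}(\cL^{\oplus k})\cdot a$ for some $a\in H^{2N}(\CC P^N;\QQ)$.
The same $f_i$ define an extension of $a$ to $\CC P^n$.
There, restriction to the zero section gives $h^ka=h^n$ with $h=c_1(\cL)$, so $a=h^N$.
Our class is therefore, up to sign, the Poincar\'e dual of a point.
We may place this point over the interior of a top simplex, and it is transverse since $H^1(C,E)=0$.
\end{proof}

\section{Flexible families}

We now show that every class in the Grothendieck group, and every relation between classes, can be moved into an open set of flexible cycles.

\subsection{Flexibility}

\begin{definition}[Flexible]
A cycle $z$ in a family $X\to S\times P$ is \emph{$n$-flexible} when $\kappa:T_pP\to H^1(z^{(n)},T)$ is surjective.
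It is \emph{flexible} when it is $2w(z)$-flexible.
\end{definition}

\begin{lemma}\label{smaller}
Let $W$ be a compact curve in a fiber, not necessarily reduced, and let $f:C\to X$ be a map from a compact curve to that fiber which, outside a finite set, is an embedding into $W$.
If $\kappa$ surjects onto $H^1(W,T)$, then it surjects onto $H^1(C,f^*T)$.
\end{lemma}

\begin{proof}
The map $f$ is finite, so $H^1(C,f^*T)=H^1(F)$ for $F=f_*f^*T$.
The kernel of $F\to F|_W$ and the cokernel of $T|_W\to F|_W$ have finite support.
Hence $H^1(W,T)\to H^1(F|_W)=H^1(F)$ is surjective.
\end{proof}

In particular, $n$-flexibility becomes stronger as $n$ increases.

\begin{lemma}[Openness]\label{openness}
If $z$ is $2nw(z)$-flexible, then all nearby cycles are $n$-flexible.
\end{lemma}

\begin{proof}
Let $\cI$ be the ideal of the reduced union of the supports over $\cZ=\cZ(X/S\times P)$.
Let $q:\cW\to\cZ$ be the subspace defined by $\cI^n$.
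It is proper with fibers of dimension $\leq1$.
By Grauert's coherence and comparison theorems \cite[Chapter III]{bs}, the functor $R^1q_*$ preserves coherence and $R^2q_*$ vanishes on coherent sheaves.
So $R^1q_*$ is right exact, and the fiber of $R^1q_*T$ at $z'$ is $H^1(\cW_{z'},T)$.

The Kodaira--Spencer maps are thus the fibers of a map of coherent sheaves from the pullback of $TP$ to $R^1q_*T$.
By Lemma \ref{thickness}, we have $\cW_z\subseteq z^{(2nw(z))}$ outside a finite set, so this map is surjective at $z$ by Lemma \ref{smaller}.
By Nakayama's lemma it is surjective at every nearby $z'$.
Finally, $\cW_{z'}\supseteq(z')^{(n)}$.
\end{proof}

\subsection{Enough divisors}

A \emph{box} in $X\to S$ is a compact set $\overline\DD\times\overline O\subseteq\CC\times(\CC^2\times S)$, together with an open embedding over $S$ of a neighborhood of it into $X$.
Here $O$ is open and may be disconnected.
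The fiber coordinates are $x=(t,v_1,v_2)$.
The \emph{rim} of the box is $\overline\DD\times\partial O$, and its \emph{slices} are the sets $\{c\}\times\overline O$ for $c\in\DD$.

A box \emph{controls} $z$ when $\abs z$ misses the rim and every component of $z$ meets $\DD\times O$.
The part of each component inside $\DD\times O$ is then proper over $\DD$, so it meets every slice in a non-empty finite set.
Being controlled by a given box is an open condition by \ref{compact}.
Every cycle is controlled by some box: use a small chart as in \ref{sheets} at a smooth point of each component.

\begin{lemma}[Enough divisors]\label{divisors}
Let $K\subseteq\cZ(X/S)$ be compact.
There are compact sets $K_1,\ldots,K_\ell\subseteq K$ whose interiors in $K$ cover $K$, boxes $\Omega_a$ controlling $K_a$, and slices $D_a=\{t=c_a\}\subseteq\Omega_a$, such that
\begin{equation}\label{disjoint}
\abs z\cap D_a\cap D_{a'}=\varnothing\qquad\text{whenever }a\neq a'\text{ and }z\in K_a\cap K_{a'}.
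\end{equation}
\end{lemma}

\begin{proof}
Cover $K$ by finitely many compact sets, each controlled by a box, and treat these in turn.
Suppose some triples $(K_a,\Omega_a,D_a)$ have been chosen, and let $K'$ be the next set, with box $\Omega$.
For $z\in K'$, the union of the sets $\abs z\cap D_a$ with $z\in K_a$ is finite, so some slice $\{t=c\}$ of $\Omega$ misses it.
Since the $K_a$ and $D_a$ are compact, this is an open condition on $(z,c)$.
So $z$ has a compact neighborhood in $K$, controlled by $\Omega$, throughout which a non-empty open set of values of $c$ works.
Choose finitely many such neighborhoods whose interiors cover $K'$, and assign them \emph{distinct} values of $c$.
The new slices are parallel, hence disjoint from each other.
\end{proof}

\subsection{Regluing and the graph trick}

The interval $[-1,1]$ is a base inside $\Lambda=\{\lambda\mu=0\}\subseteq\CC^2$, via $\lambda=\max(j,0)$ and $\mu=\max(-j,0)$.
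This makes the cube $J=[-1,1]^\ell\subseteq\Lambda^\ell$ a base, carrying holomorphic cutoff functions $\lambda_1,\ldots,\lambda_\ell$.
Below, $P$ is an open cube around the origin in a finite-dimensional complex vector space.
By a family over $B\times P$ we mean one over $B\times\overline P$, in which we consider only the cycles over $B\times P$.

\begin{proposition}[Thickening]\label{thickening}
Let $U\subseteq Z(X/B)$ be open and relatively compact.
There exist a family $X'$ over some $B\times J\times P$ and an open set $U'\subseteq Z(X'/B\times J\times P)$ such that:
\begin{itemize}
\item the restriction of $X'$ to $0\in P$ is an open subset of $X\times\Lambda^\ell$;
\item the part $V$ of $U'$ over $0\in P$ lies in $U\times J$ and has non-empty convex fibers over $U$;
\item every cycle in $U'$ is flexible.
\end{itemize}
\end{proposition}

\begin{proof}
Apply Lemma \ref{divisors} to $K=\overline U$.
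By compactness, \eqref{disjoint} still holds for the closed tubes $\Theta_a=\{\abs{t-c_a}\leq\varepsilon\}\subseteq\Omega_a$ when $\varepsilon>0$ is small.
We also arrange that $\abs{c_a}+\varepsilon<1$.

\emph{Trimming.}
Say that $a$ is \emph{active} on the closed set $\{\mu_a=0\}\subseteq\Lambda^\ell$; off this set, $\lambda_a=0$.
From $X\times\Lambda^\ell$, remove the rim of $\Omega_a$ wherever $a$ is active, and remove $\Theta_a\cap\Theta_{a'}$ wherever $a\neq a'$ are both active.
Also restrict to $\abs{\lambda_a}<2$.
In the resulting open set $X^-$, the sets $\Theta_a^-=X^-\cap(\Theta_a\times\{\mu_a=0\})$ are closed, pairwise disjoint, and contained in the interiors of their boxes.

\emph{Regluing.}
For an integer $d$, let $P_a$ be the span of the vector fields $(t-c_a)^{n_0}v_1^{n_1}v_2^{n_2}\partial$ on $\Omega_a\setminus D_a$, where $\abs{n_0}\leq d$, $0\leq n_1,n_2\leq d$, and $\partial\in\{\partial_t,\partial_{v_1},\partial_{v_2}\}$.
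Let $\rho_a(t)$ be a smooth function which is $0$ near $c_a$ and $1$ for $\abs{t-c_a}\geq\varepsilon$.
For $p=(p_a)$ in a small cube $P\subseteq\bigoplus_aP_a$, the map
\begin{equation}\label{reglue}
x\mapsto x+\lambda_a\rho_a(t)p_a(x)\in\CC^3
\end{equation}
is a local diffeomorphism on each fiber of $\Omega_a$.
Off $\Theta_a^-$, it is holomorphic in all variables.

Let $X'$ be the topological space $X^-\times P$ with the following complex structure.
Off the sets $\Theta_a^-$, keep the product structure.
Near $\Theta_a^-$, use \eqref{reglue} and the projection to the base as local charts.
These are compatible, so $X'$ is a family, and it restricts to $X^-$ at $p=0$.

\emph{The graph.}
Choose a continuous map $\varphi:K\to J$ such that $\varphi_a=-1$ off $K_a$ and $\max_a\varphi_a>0$ everywhere.
If $a$ is active at $\varphi(z)$, then $z\in K_a$.
So $z$ misses everything removed over $\varphi(z)$, and
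\[\Gamma=\{(z,\varphi(z),0):z\in K\}\]
is a compact set of cycles in $X'$.

We claim that any given point of $\Gamma$ is $n$-flexible, for any given $n$, once $d$ is large.
Choose $a$ with $\varphi_a(z)>0$.
In the fiber in question, $D_a$ is a closed divisor meeting each component of $z$ in a non-empty finite set.
It is therefore ample on $z^{(n)}$, so $H^1(z^{(n)},T(lD_a))=0$ for large $l$.
The kernel of $T\to T(lD_a)$ on $z^{(n)}$ has finite support, so we get a surjective coboundary map
\[H^0(z^{(n)}\cap lD_a,T(lD_a))\to H^1(z^{(n)},T).\]
By \eqref{reglue}, the class $\kappa(p_a)$ is represented up to sign by the \v Cech cocycle $\lambda_ap_a$.
That is, it is the coboundary of the polar part of $\lambda_ap_a$, and $\lambda_a\neq0$.
Since $z^{(n)}\cap lD_a$ is a finite subscheme of $\CC^3$, every polar part comes from $(t-c_a)^{-l}$ times a polynomial vector field.
This proves the claim.

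\emph{Uniformity.}
Let $m\geq1$ bound the weight on $K$.
Each point of $\Gamma$ is $8m^3$-flexible for some $d$.
By Lemma \ref{openness}, its neighbors in $\Gamma$ are $4m^2$-flexible for that $d$, and hence for all larger $d$.
By compactness, a single $d$ makes all of $\Gamma$ $4m^2$-flexible; fix it.
By Lemma \ref{openness} again, $\Gamma$ has an open neighborhood $U''\subseteq Z(X'/B\times J\times P)$ of $2m$-flexible cycles of weight $\leq m$.
These are flexible.

For small $\eta>0$, the set $V=\{(z,j)\in U\times J:\abs{j-\varphi(z)}<\eta\}$ lies in $U''$.
Let $U'$ be $U''$ with the points over $p=0$ outside $V$ removed.
\end{proof}

Properties \ref{convex} and \ref{push} now give maps
\begin{equation}\label{theta}
\theta:H^*_c(U_\alpha/B)\cong H^*_c(V_\alpha/B\times J)\to H^*_c(U'_\alpha/B\times J\times P).
\end{equation}
They commute with the inclusion of the locus of weight $\leq w$.
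By Lemma \ref{bases}, they also commute with the maps to $G^*_\alpha$.

\section{Free generation by local curves}

We compute the top cohomology of an open set of flexible cycles and then deduce Theorem \ref{main} using $\theta$.

\subsection{Dimension and rigidity}

\begin{lemma}[Dimension]\label{dimension}
Let $X\to P$ be a family over a complex manifold, let $U\subseteq Z(X/P)$ be an open set of flexible cycles, and put $e=k+\dim P$.
Then $\dim_\CC U\leq e$.
The cycles in $U$ which are not smooth, or not of admissible type, lie in a countable union of complex submanifolds of dimension $<e$.
\end{lemma}

\begin{proof}
Let $C=\bigsqcup_i\tilde C_i$ be the normalization of the support of $z=\sum_im_iC_i\in U$.
Let $C$ vary in a semi-universal family, whose base has dimension $h^1(TC)$.
By Lemmas \ref{smaller} and \ref{deform}(a), near the normalization map $f$ the space of maps to fibers of $X$ is a manifold of dimension
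\[h^1(TC)+\dim P+\textstyle\sum_ik_i+3\chi(\cO_C).\]
The holomorphic map $f\mapsto\sum_im_if_*[\tilde C_i]$ from this manifold to $\cZ(X/P)$ is invariant under reparameterization.
The orbits have dimension $h^0(TC)=h^1(TC)+3\chi(\cO_C)$, so this map has rank at most $\dim P+\sum_ik_i$.
Since $z$ is semi-Fano, $\sum_ik_i\leq\sum_im_ik_i=k$, with equality only for admissible types.

If $z$ is not smooth, then $f$ is constant on an effective divisor $\xi\subseteq C$ of degree two.
It therefore factors through the curve $C_\xi$ with structure sheaf $\CC+\cO_C(-\xi)$, which has one node or cusp.
Repeat the count with the flat family of curves $C_\xi$.
The choice of $\xi$ adds at most two parameters, while $\chi(\cO_{C_\xi})=\chi(\cO_C)-1$ removes three.
The bound on the rank thus drops by one.

Countably many of these spaces of maps account for all of $U$.
The image of a holomorphic map of rank $\leq r$ lies in a countable union of submanifolds of dimension $\leq r$, and both assertions follow.
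\end{proof}

\begin{definition}[Rigid]
A smooth cycle $z$ in a threefold $X_0$ is \emph{rigid} when the weight is constant near $z$ in every family having a fiber which agrees with $X_0$ near $\abs z$.
\end{definition}

\begin{lemma}[Rigidity]\label{rigidity}
Let $z\in\cZ(X/P)$ be smooth and flexible.
If the weight is constant near $z$ in $\cZ(X/P)$, then $z$ is rigid.
\end{lemma}

\begin{proof}
Suppose $z$ is a limit of cycles of lower weight in some other family.
Near $z$, such cycles form the complement of an analytic subset by Lemma \ref{weight}.
So there is a holomorphic disk of cycles $z_s$ with $z_0=z$ and $w(z_s)<w(z)$ for $s\neq0$.
Write $z_s=\sum_j\mu_j[\cC_{j,s}]$ as in \ref{flat}, and regard $\cC=\bigcup_j\cC_j$ as an abstract flat family of curves.

By Lemma \ref{thickness}, the central fiber $\cC_0$ lies in $z^{(2w(z))}$ outside a finite set.
By Lemmas \ref{smaller} and \ref{deform}(a), the inclusion $\cC_0\subseteq X_p$ therefore extends to a holomorphic family of maps $f_s:\cC_s\to X_{p(s)}$.
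These are embeddings for small $s$.
So the cycles $\sum_j\mu_jf_{s*}[\cC_{j,s}]\in\cZ(X/P)$ have weight $w(z_s)<w(z)$ for $s\neq0$.
They converge to $z$ by \ref{flat}, a contradiction.
\end{proof}

\subsection{Cohomology of a flexible family}

For an open set of cycles $U$ and an admissible type $\tau$, let $U_\tau\subseteq U$ be the set of smooth cycles of type $\tau$, and let $U_\tau^\rig\subseteq U_\tau$ be the set of rigid ones.
The weight $w(\tau)$ depends only on $\tau$, and $U_\tau$ is open in $U_{=w(\tau)}$ by Lemma \ref{weight}.
All sums below are over admissible types.

\begin{proposition}\label{cohomology}
Let $U\subseteq Z(X/B\times P)$ be an open set of flexible cycles.
For $i\geq2k$, the inclusions induce isomorphisms
\begin{align}
\label{all}H^i_c(U/B\times P)&=\textstyle\bigoplus_\tau H_{2k-i}(U_\tau^\rig),\\
\label{below}H^i_c(U_{\leq w}/B\times P)&=\textstyle\bigoplus_{w(\tau)\leq w}H_{2k-i}(U_\tau^\rig),\\
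\label{level}H^i_c(U_{=w}/B\times P)&=\textstyle\bigoplus_{w(\tau)=w}H_{2k-i}(U_\tau).
\end{align}
Moreover, $H_0(U_\tau^\rig)=H_0(U_\tau)$.
\end{proposition}

\begin{proof}
Put $e=k+\dim_\CC P$.
At a smooth flexible cycle, $\kappa$ surjects onto $H^1(\abs z,T)$ and hence onto $H^1(N_{\abs z})$.
By Lemmas \ref{weight} and \ref{deform}(b), the map $U_\tau\to B$ is thus a topological submersion whose fibers are complex manifolds of dimension $e$.
By Lemma \ref{rigidity}, the set $U_\tau^\rig$ is exactly the interior of $U_\tau$ in $U$.
Hence $A=U\setminus\bigcup_\tau U_\tau^\rig$ is closed in $U$.

We claim that the fibers of $A\to B$ have topological dimension $\leq2e-2$.
The fiber $U_b$ is a reduced complex space of dimension $\leq e$ by Lemma \ref{dimension}.
If a manifold point $z$ of $U_b$ lies in $U_\tau$, then $U_\tau\cap U_b$ is a neighborhood of $z$ in $U_b$ by invariance of domain, so $z$ is rigid by Lemma \ref{rigidity}.
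Thus $A_b$ consists of singular points of $U_b$ and of cycles which are not smooth or not of admissible type.
By Lemma \ref{dimension}, it lies in a countable union of complex manifolds of dimension $<e$.
The claim follows from the countable sum theorem of dimension theory \cite[Chapter III]{hw}.

By \ref{shift} and \ref{vanish}, every locally closed $A'\subseteq A$ has $H^i_c(A'/B\times P)=0$ for $i\geq2k-1$.
By \ref{les}, removing the points of $A$ from any of $U$, $U_{\leq w}$, $U_{=w}$, or $U_\tau$ therefore leaves $H^i_c(-/B\times P)$ unchanged for $i\geq2k$.
Now apply \ref{duality} to $U_\tau^\rig$ and $U_\tau$.
\end{proof}

Under \eqref{level}, the generator of $H_0(U_\tau)$ given by a cycle $z$ over $b\in B$ is its point class over $\{b\}\times\overline P$.
We need one further compatibility, in the setting of Proposition \ref{thickening}.

\begin{lemma}\label{points}
If $z\in U_\tau$ is transverse over $\sigma\subseteq B$, then $\theta[z]$ is, up to sign, the class in $H_0(U'_\tau)$ of a point $(z,j,0)$ with $(z,j)\in V$.
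\end{lemma}

\begin{proof}
Choose $(z,j)\in V$ with no coordinate of $j$ in $\{-1,0,1\}$.
Let $J'$ be a small open cube around $j$, and let $M$ be a small ball as in Definition \ref{geometric}.
The isomorphism in \eqref{theta} takes $[z]$ to the pushforward of a generator of the top compactly supported cohomology of $M\times J'$.

The cycle $(z,j,0)$ is transverse over $\sigma\times J'\times0$.
Near it, the part of $U'_\tau$ over $\sigma\times J'\times P$ is therefore a manifold which submerses onto $P$ with zero fiber $M\times J'$.
Multiplying our generator by the Thom class of $0\in P$ gives the Poincar\'e dual of a point in this manifold.
We conclude by \ref{duality}.
\end{proof}

\subsection{Weight filtration}

\begin{theorem}\label{filtration}
For all $k$ and $w$, the following hold.
\begin{enumerate}[label=(\roman*)]
\item The groups $G^i$ and $G^i_{\leq w}$ vanish for $i>2k$.
\item The map $G^{2k}_{\leq w}\to G^{2k}$ is injective.
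\item Up to sign, a point class in $G^{2k}_{=w}$ depends only on its type.
These classes, one for each admissible type of weight $w$ and Chern number $k$, form a $\ZZ$-basis of $G^{2k}_{=w}$.
\end{enumerate}
\end{theorem}

\begin{proof}
By directedness and \ref{les}, any finite collection of classes and relations is realized on one relatively compact open set $U$ in one family.
In each case we thicken $U$ by Proposition \ref{thickening} and apply $\theta$.

Part (i) holds because \eqref{all} and \eqref{below} vanish for $i>2k$.
For (ii), suppose a class $\gamma$ on $U_{\leq w}$ vanishes on $U$.
Then $\theta\gamma$ vanishes on $U'$.
Since \eqref{below} is a summand of \eqref{all}, it already vanishes on $U'_{\leq w}$, so $\gamma=0$ in $G^{2k}_{\leq w}$.

For (iii), point classes generate by \eqref{level}.
Given two of the same type $\tau$, join their cycles $z_0$ and $z_1$ by a path using Lemma \ref{connected}, and choose $U$ to contain this path.
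The map $V_\tau\to U_\tau$ has convex fibers and the section $\varphi$, so any lifts of $z_0$ and $z_1$ are joined by a path in $V_\tau\subseteq U'_\tau$.
Lemma \ref{points} gives $\theta[z_0]=\pm\theta[z_1]$.

Finally, each admissible type is represented by a cycle $z_\tau$ which is transverse over a point, namely a sum of multiples of zero sections in a disjoint union of local curves with $H^1(C,E)=0$.
Suppose a relation $\sum_\tau n_\tau[z_\tau]=0$ holds on $U_{=w}$.
By Lemma \ref{points}, the $\theta[z_\tau]$ are basis elements of distinct summands of \eqref{level}, up to sign.
So all $n_\tau$ vanish.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Vanishing in negative virtual dimension is Theorem \ref{filtration}(i).
By (i) and (ii), the sequence \eqref{weightles} gives short exact sequences
\[0\to G^{2k}_{\leq w-1}\to G^{2k}_{\leq w}\to G^{2k}_{=w}\to0.\]
For each admissible type $\tau$ of Chern number $k$, choose any element of $G^{2k}_{\leq w(\tau)}$ which restricts to a point class of type $\tau$.
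By (iii) and induction on $w$, these elements form a basis of $G^{2k}$.
The same holds over $\QQ$.

The element $y_{g,m,k}$ comes from such a lift for $\tau=\{(g,m,k)\}$ by definition, and so does $x_{g,m,k}$ by Lemma \ref{leading}.
A product of such lifts for $\tau$ and $\tau'$ is such a lift for $\tau\sqcup\tau'$.
Indeed, weight is additive under disjoint union, so the locus of weight $w+w'$ in $Z_{\leq w}\times Z_{\leq w'}$ is $Z_{=w}\times Z_{=w'}$.
On this locus, the product of point classes over $\sigma$ and $\sigma'$ is a point class over $\sigma\times\sigma'$.

Admissible types are exactly the finite multi-sets of admissible triples.
Hence, in virtual dimension zero, the monomials in the $y_{g,m,k}$ form a $\ZZ$-basis, and the monomials in the $x_{g,m,k}$ form a $\QQ$-basis.
\end{proof}

The same argument shows that geometric local curve elements exist, and it singles out a preferred choice of them (compare \cite[Remark 6.8]{pardon}).

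\begin{corollary}[Canonical generators]\label{canonical}
Every admissible type has a geometric local curve element defined by a rigid cycle.
This element is unique up to sign.
\end{corollary}

\begin{proof}
Thicken a neighborhood $U$ of any smooth cycle of type $\tau$.
Then $U'_\tau$ is non-empty, so it contains a rigid cycle by the last assertion of Proposition \ref{cohomology}.
This cycle is transverse along $P$, which proves existence.

If the cycle $z$ in Lemma \ref{points} is rigid, then the manifolds in that proof are open in the full cycle spaces over the same polytopes.
So $\theta$ sends the geometric element of $z$ to the class of the point $(z,j,0)$ in \eqref{all}, up to sign.
Given two rigid cycles of type $\tau$, the proof of Theorem \ref{filtration}(iii) puts the corresponding points in the same component of $U'_\tau$.
They then lie in the same component of its rigid locus, again by Proposition \ref{cohomology}.
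\end{proof}

\begin{thebibliography}{99}
\small

\bibitem{bs} C.~B\u anic\u a and O.~St\u an\u a\c sil\u a, \emph{Algebraic methods in the global theory of complex spaces}, Wiley, 1976.

\bibitem{barlet} D.~Barlet, \emph{Espace analytique r\'eduit des cycles analytiques complexes compacts d'un espace analytique complexe de dimension finie}, Lecture Notes in Math.\ 482, Springer, 1975, 1--158.

\bibitem{barletmagnusson} D.~Barlet and J.~Magn\'usson, \emph{Complex analytic cycles I}, Springer, 2019.

\bibitem{bowenwalters} R.~Bowen and P.~Walters, \emph{Expansive one-parameter flows}, J.\ Differential Equations \textbf{12} (1972), 180--193.

\bibitem{bp} J.~Bryan and R.~Pandharipande, \emph{The local Gromov--Witten theory of curves}, J.\ Amer.\ Math.\ Soc.\ \textbf{21} (2008), 101--136.

\bibitem{douady} A.~Douady, \emph{Le probl\`eme des modules pour les sous-espaces analytiques compacts d'un espace analytique donn\'e}, Ann.\ Inst.\ Fourier \textbf{16} (1966), 1--95.

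\bibitem{fujiki} A.~Fujiki, \emph{Countability of the Douady space of a complex space}, Japan.\ J.\ Math.\ \textbf{5} (1979), 431--447.

\bibitem{fukayaono} K.~Fukaya and K.~Ono, \emph{Arnold conjecture and Gromov--Witten invariant}, Topology \textbf{38} (1999), 933--1048.

\bibitem{hw} W.~Hurewicz and H.~Wallman, \emph{Dimension theory}, Princeton University Press, 1941.

\bibitem{ionelparker} E.-N.~Ionel and T.~H.~Parker, \emph{The Gopakumar--Vafa formula for symplectic manifolds}, Ann.\ of Math.\ \textbf{187} (2018), 1--64.

\bibitem{karpovthimm} I.~Karpov and F.~Thimm, \emph{Universal curve counting in Calabi--Yau 4-folds}, arXiv:2611.02717.

\bibitem{ks} M.~Kashiwara and P.~Schapira, \emph{Sheaves on manifolds}, Springer, 1990.

\bibitem{kollar} J.~Koll\'ar, \emph{Rational curves on algebraic varieties}, Springer, 1996.

\bibitem{mnop} D.~Maulik, N.~Nekrasov, A.~Okounkov, and R.~Pandharipande, \emph{Gromov--Witten theory and Donaldson--Thomas theory, I and II}, Compos.\ Math.\ \textbf{142} (2006), 1263--1304.

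\bibitem{op} A.~Okounkov and R.~Pandharipande, \emph{The local Donaldson--Thomas theory of curves}, Geom.\ Topol.\ \textbf{14} (2010), 1503--1567.

\bibitem{pardon} J.~Pardon, \emph{Universally counting curves in Calabi--Yau threefolds}, arXiv:2308.02948, version dated August 26, 2025.

\bibitem{pourcin} G.~Pourcin, \emph{Th\'eor\`eme de Douady au-dessus de $S$}, Ann.\ Scuola Norm.\ Sup.\ Pisa \textbf{23} (1969), 451--459.

\end{thebibliography}

\end{document}
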